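# Exact Precision Limit and Universal Non-Gaussian Advantage in Optical Phase Estimation under Preparation Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limitations of an optical source can be modeled by an envelope on the photon-number distribution of the probe. Recent work located the largest quantum Fisher information (QFI) allowed by an envelope within a factor of four and gave two sufficient conditions for non-Gaussian advantage. Here, we determine this QFI exactly for every envelope, together with the unique optimal distribution. We prove that the optimum exceeds the QFI of every admissible Gaussian probe by a universal constant factor whenever the levels up to three photons are unconstrained, and that two photons do not suffice. Under a mild regularity condition, a single effective tail length gives a necessary and sufficient criterion for an advantage in scaling. Finally, for circuits of displacement, squeezing and Kerr gates, we prove a depth-independent envelope and identify an asymptotically optimal four-gate circuit.

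## I. Introduction

The precision with which a phase $\theta$ can be estimated from $m$ copies of an optical probe is governed by the quantum Fisher information (QFI) $\mathcal F_\theta$: locally unbiased estimators obey $(\Delta\theta)^2\ge1/(m\mathcal F_\theta)$ [1]. The mean photon number limits the QFI of Gaussian probes [2], but not that of general probes [3–5]. Whether non-Gaussian light is advantageous therefore depends on how resources are counted [6,7].

Izquierdo and Lalueza-Puértolas [8] proposed to describe the source by an envelope on the photon-number probabilities. In terms of the largest root-mean-square photon number $N_{\rm RMS}$ that the envelope allows, they showed that the optimal QFI satisfies
$$N_{\rm RMS}^2\le\mathcal F_*\le4N_{\rm RMS}^2.\tag{1}$$
They also found two sufficient conditions for non-Gaussian advantage. One requires the largest allowed mean photon number to be small compared with $N_{\rm RMS}$, and the other requires an exponential tail with a short decay length. Their application to a universal gate set assumes, on heuristic grounds, that Kerr gates do not enlarge the envelope in the presence of squeezing.

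In this work, we replace Eq. (1) by an equality. We deduce that a non-Gaussian advantage needs no condition on the tail at all. We then bound the best Gaussian QFI from both sides, which characterizes the regular envelopes with an unbounded advantage. These include subexponential tails that neither condition of Ref. [8] detects. Lastly, we find the leading-order optimal QFI of the gate set without any assumption on the Kerr gates.

## II. Preliminaries

The phase is imprinted on a single mode by $e^{i\theta\hat n}$, without loss and with an external phase reference. Every probe satisfies $\mathcal F_\theta\le4\,\mathrm{Var}(\hat n)$, with equality for pure states [1]. Our upper bounds are bounds on the variance, so they also cover mixed probes and probes entangled with an ancilla. Our lower bounds use pure single-mode probes.

### A. Envelopes

Following Ref. [8], an envelope with threshold $N\equiv N_{\max}\ge1$ is a sequence $0\le g_n\le1$ with $g_n=1$ for $n\le N$ and $\sum_nn^2g_n<\infty$. A probe is admissible if its photon-number distribution obeys $q_n\le g_n$. The largest admissible values of $\langle\hat n\rangle$ and $\langle\hat n^2\rangle^{1/2}$ are $\bar N$ and $N_{\rm RMS}\ge\bar N$, and the tail mass is $T(k)=\sum_{n\ge k}g_n$.

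We denote by $\mathcal F_*$ and $\mathcal F_{\rm G}$ the suprema of the QFI over all admissible probes and over admissible Gaussian probes. The symbols $\simeq$ and $\asymp$ indicate a ratio that tends to one and a ratio that stays between positive constants. We write $x_+=\max\{x,0\}$.

### B. Gaussian states

Let $\hat a=\hat X+i\hat Y$. A Gaussian state has mean $\mathbf d$ and covariance matrix $V$, with largest eigenvalue $v\ge1/4$. With $\tau=(z-1)/(z+1)$ and $z>0$, its generating function [9] is
$$G(z)=\langle z^{\hat n}\rangle=\frac{1-\tau}{\sqrt{\det(1-4\tau V)}}\exp\!\big[2\tau\,\mathbf d^T(1-4\tau V)^{-1}\mathbf d\big]\tag{2}$$
for $4\tau v<1$, and it is infinite otherwise. The mean photon number $\mu$ and the variance satisfy
$$\mu+\tfrac12=\mathrm{tr}V+|\mathbf d|^2,\qquad 4\,\mathrm{Var}(\hat n)=8\,\mathrm{tr}(V^2)-1+16\,\mathbf d^TV\mathbf d\le16v\big(\mu+\tfrac12\big).\tag{3}$$

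We call *aligned* the pure state with $\mathbf d=(d,0)$ and $V=\mathrm{diag}(v,1/(16v))$. It has real Fock amplitudes and $\mathcal F_\theta\ge16vd^2$. Taking $\tau=1/(8v)$ in Eq. (2) and using $z\ge e^{2\tau}$ gives, for this state,
$$\langle e^{\hat n/(4v)}\rangle\le G(z)\le\sqrt2\,e^{d^2/(2v)}.\tag{4}$$

## III. Exact limit on the precision

For every envelope, the optimal QFI is
$$\boxed{\;\mathcal F_*=\min_L\Phi(L),\qquad\Phi(L)=L^2+4\sum_nn(n-L)_+\,g_n.\;}\tag{5}$$

To prove this, take an admissible $q$ with mean $\mu$ and expand $4\,\mathrm{Var}_q(\hat n)=\sum_n(2n-L)^2q_n-(L-2\mu)^2$. This gives
$$\Phi(L)-4\,\mathrm{Var}_q(\hat n)=(L-2\mu)^2+4\sum_{n<L}n(L-n)q_n+4\sum_{n>L}n(n-L)(g_n-q_n).\tag{6}$$
All three terms are non-negative, so $\mathcal F_*\le\Phi(L)$ for every $L$.

The function $\Phi$ is strictly convex and diverges as $|L|\to\infty$. Its one-sided derivatives show that its minimizer $L_*$ is characterized by
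$$\sum_{n>L_*}ng_n\le\frac{L_*}2\le\sum_{n\ge L_*}ng_n.\tag{7}$$
Since $g_N=1$, the first inequality forces $L_*\ge N$. Now set
$$q_n^*=0\quad(0<n<L_*),\qquad q_n^*=g_n\quad(n>L_*).\tag{8}$$
If $L_*$ is not an integer, Eq. (7) gives $\sum_nnq_n^*=L_*/2$. If it is an integer, Eq. (7) provides a unique $q^*_{L_*}\in[0,g_{L_*}]$ with the same property. The excited levels then carry weight at most $L_*^{-1}\sum_nnq^*_n=1/2$, and we assign the remainder to the vacuum.

All three terms in Eq. (6) now vanish, so $\sum_n\sqrt{q_n^*}\,|n\rangle$ attains Eq. (5). Conversely, any optimal distribution must make them vanish at $L_*$, so $q^*$ is unique.

For a hard cutoff, Eq. (5) gives $\mathcal F_*=N^2$, the known consequence of Popoviciu's inequality [4,10]. The argument above combines the recentering used for variance bounds under support constraints [11] with the bathtub principle [12].

Equation (5) also shows that $N_{\rm RMS}$ alone cannot determine the limit. For $g_n=(N/n)^p$ at $n>N$, with $p>3$ and $N\to\infty$, Appendix C gives
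$$\frac{\mathcal F_*}{N_{\rm RMS}^2}\to\left[\frac{2(p-1)}{p-2}\right]^{2/(p-1)}.\tag{9}$$
This ratio takes every value in $(1,4)$ as $p$ varies.

## IV. Non-Gaussian advantage

### A. Advantage for arbitrary tails

The optimal distribution has a gap between the vacuum and $L_*$, and Eq. (6) charges a probe for any population in that gap. Gaussian states cannot avoid this cost. In Appendix A, we prove that there is a universal constant $\delta>0$ such that
$$\boxed{\;\mathcal F_*\ge(1+\delta)\,\mathcal F_{\rm G}\quad\text{for every envelope with }N\ge3.\;}\tag{10}$$
For the algebraic envelope above, Ref. [8] certifies an advantage at large $N$ when $3<p<2+\sqrt{8/7}\approx3.07$. Equation (10) covers all $p>3$ and all $N\ge3$.

The threshold $N\ge3$ is sharp. For $N=1$ or $2$, let the tail of $g$ equal the distribution of a squeezed vacuum with $\mu=1$. This state has $q_1=0$, so Eq. (6) vanishes at $L=2$ and a Gaussian probe is optimal.

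### B. Criterion for an advantage in scaling

To decide when the advantage is unbounded, we introduce the *effective tail length*
$$\Lambda=\inf_{k:\,T(k)\le1/2}\frac{k}{\ln[1/T(k)]},\tag{11}$$
with $\Lambda=0$ if some $T(k)$ vanishes. The decay length used in Ref. [8], $\ell_g=-1/\ln(\limsup_ng_n^{1/n})$, depends only on the behavior at infinity and diverges for subexponential tails. In contrast, $\Lambda$ is always finite and registers a drop of the envelope at any photon number.

In Appendix B, we show that every admissible Gaussian probe has $v\le4(\sqrt\Lambda+2)^2$. Equation (3) then gives, for every envelope,
$$\mathcal F_{\rm G}\le64\,(\sqrt\Lambda+2)^2\big(\bar N+\tfrac12\big).\tag{12}$$

A converse requires some regularity, because two consecutive zeros of $g$, however remote, exclude every Gaussian state except the vacuum (Appendix A). We call an envelope *regular* if
$$ng_n\ge\min\{\tfrac12,\,T(n+1)\}\qquad(n>N).\tag{13}$$
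This class contains all log-concave envelopes and all envelopes for which $n^2g_n$ is non-increasing at $n>N$. For regular envelopes with $\Lambda\ge32$, Appendix B constructs Gaussian probes showing that
$$\mathcal F_{\rm G}\ge\tfrac1{64}\,\Lambda\max\{\Lambda,N\}.\tag{14}$$

Combining Eqs. (1), (12) and (14), along any family of regular envelopes with $N_{\rm RMS}\to\infty$,
$$\boxed{\;\mathcal F_{\rm G}/\mathcal F_*\to0\iff\Lambda/N_{\rm RMS}\to0.\;}\tag{15}$$
Thus, Gaussian probes reach Heisenberg scaling exactly when $\Lambda$ is comparable to the photon budget. If also $N_{\rm RMS}\asymp N$ and $\Lambda\ge32$, the same bounds fix the size of the advantage, $\mathcal F_*/\mathcal F_{\rm G}\asymp N_{\rm RMS}/\Lambda$.

The implication from right to left in Eq. (15) needs no regularity. It contains both scaling criteria of Ref. [8], $\ell_g/N_{\rm RMS}\to0$ and $\bar N/N_{\rm RMS}\to0$, since (Appendix B)
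$$\Lambda\le\min\{\ell_g,\,(2\bar N+1)/\ln2\}.\tag{16}$$

Table I gives four examples, derived in Appendix C. For the first, Ref. [8] placed $\mathcal F_{\rm G}/N$ asymptotically between $2$ and about $15.5$; the limit is $\frac92\ln2$. The second and third have $\ell_g=\infty$ and $\bar N\simeq N_{\rm RMS}$, so both earlier criteria are inconclusive, yet the advantage is unbounded. In the fourth, Gaussian probes do reach Heisenberg scaling.

| $g_n$ for $n>N$ | $\Lambda$ | $\mathcal F_*$ | $\mathcal F_{\rm G}$ |
|---|---|---|---|
| $2^{-(n-N)}$ | $1/\ln2$ | $N^2+6N+14$ | $\simeq\frac92N\ln2$ |
| $e^{-(n-N)^b}$ | $\asymp N^{1-b}$ | $\simeq N^2$ | $\simeq\dfrac{2N^{2-b}}{b^b(2-b)^{2-b}}$ |
| $(1+n-N)^{-p}$ | $\asymp N/\ln N$ | $\simeq N^2$ | $\asymp N^2/\ln N$ |
| $(N/n)^p$ | $\asymp N^{p/(p-1)}$ | $\simeq\frac{p-1}{p-3}\big(\frac{2N^p}{p-2}\big)^{2/(p-1)}$ | $\asymp N^{2p/(p-1)}$ |

*Table I. Optimal and best Gaussian QFI as $N\to\infty$, at fixed $0<b<1$ and $p>3$.*

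## V. Example: Circuits with Kerr gates

Consider circuits of arbitrary depth acting on the vacuum, built from displacements, squeezers and gates diagonal in $\hat n$, such as rotations and Kerr gates. As in Ref. [8], the resources are bounds $r$ and $\alpha$ on the total squeezing $\sum_i|r_i|$ and the total displacement $\sum_j|\alpha_j|$.

With $A=\alpha+1/\sqrt2$, Appendix D shows that every output satisfies
$$\langle z^{\hat n+1/2}\rangle\le\exp\!\left[\frac{2\tau e^{2r}A^2}{1-\tau e^{2r}}\right],\qquad1<z<\coth r.\tag{17}$$
The right-hand side is at most the generating function (2) of the aligned state with $4v=e^{2r}$ and $d=e^rA$. Reference [8] builds its envelope from that function, with $\alpha$ in place of $A$, through $q_n\le z^{-n}G(z)$. The envelope assumed there therefore holds for all circuits after the shift $\alpha\to\alpha+1/\sqrt2$, with the same range of decay rates.

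The idea of propagating an exponential moment gate by gate through such circuits is due to Upreti, Quesada and Chabaud [13]. Their bound also covers many modes, but it grows exponentially with the square of the depth, and its base $z$ tends to one. Equation (17) does not depend on the depth.

Let $\mathcal F_{\rm circ}$ be the supremum of the QFI over these circuits. We obtain
$$e^{4r}(\alpha^4+2\alpha^2)+2\sinh^22r\;\le\;\mathcal F_{\rm circ}\;\le\;e^{4r}\big(\alpha+3/\sqrt2\big)^4.\tag{18}$$
Hence $\mathcal F_{\rm circ}\simeq e^{4r}\alpha^4$ as $\alpha\to\infty$, uniformly in $r$. The lower bound is the QFI of
$$\hat S(r)\hat D(\tfrac\alpha2)\,e^{i\pi\hat n^2/2}\hat D(\tfrac\alpha2)|0\rangle=e^{i\pi/4}\hat S(r)\frac{|\alpha\rangle-i|0\rangle}{\sqrt2},\tag{19}$$
where $\hat S(r)$ amplifies $\hat X$. This circuit uses the Yurke–Stoler mechanism [14], and its output is a squeezed version of known vacuum–coherent probes [6,8,15].

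Gaussian circuits have $4v\le e^{2r}$ and $|\mathbf d|\le e^r\alpha$, so by Eq. (3) their optimum is $4e^{4r}\alpha^2+2\sinh^22r$. At equal gate resources, the optimal non-Gaussian gain is thus $\simeq\alpha^2/4$.

## VI. Discussion

We have determined the exact precision limit imposed by a photon-number envelope. Non-Gaussian probes are needed to approach it once three photons are freely available, and for regular envelopes the ratio $\Lambda/N_{\rm RMS}$ decides whether they are needed even for Heisenberg scaling. For the universal gate set, one Kerr gate already gives the optimal QFI to leading order.

Several quantitative points remain open. Our proof of Eq. (10) uses compactness and gives no numerical value of $\delta$. The constants in Eqs. (12) and (14) are not optimized, and we have not decided whether the shift $1/\sqrt2$ in the circuit envelope can be removed. All results concern local, lossless estimation.

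## Appendix A: On the universal advantage

In this appendix, we prove Eq. (10).

First, the vacuum is the only Gaussian state with two consecutive vanishing populations. A mixed single-mode Gaussian state is unitarily equivalent to a thermal state with trivial kernel, so all its $q_n$ are positive. The amplitudes of a pure one obey $\sqrt{n+1}\,\psi_{n+1}=\gamma\psi_n+\beta\sqrt n\,\psi_{n-1}$ for some constants $\beta,\gamma$. If $\beta\ne0$, two consecutive zeros force all amplitudes to vanish. If $\beta=0$, the state is coherent, and a zero forces $\gamma=0$.

For a Gaussian state and a real $L\ge3$, define
$$\Delta=(L-2\mu)^2+4\sum_nn(L-n)_+\,q_n.$$
We claim that $\Delta\ge16\delta(\mu+1)^2$ for a universal $\delta>0$. Since $v\le\mu+1/2$, Eq. (3) gives $4\,\mathrm{Var}(\hat n)\le16(\mu+1)^2$. The claim and Eq. (6) at $L=L_*\ge N\ge3$ then yield Eq. (10).

Suppose the claim fails, so that $\Delta_j/(\mu_j+1)^2\to0$ along a sequence of Gaussian states and numbers $L_j\ge3$. After passing to a subsequence, there are two cases.

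*Bounded $\mu_j$.* By Eq. (3), we may assume that $(\mathbf d_j,V_j)$ converges to the moments of a Gaussian state. Since $L_j-2\mu_j\to0$, this state has $\mu\ge3/2$. Moreover, $\Delta\ge8(q_1+q_2)$, and the populations are continuous in $(\mathbf d,V)$. The limit therefore has $q_1=q_2=0$ and is the vacuum, a contradiction.

*Divergent $\mu_j$.* Now $L_j/\mu_j\to2$. We may assume that $\mathbf d_j/\sqrt{\mu_j}\to\mathbf d$ and $V_j/\mu_j\to V$, with $|\mathbf d|^2+\mathrm{tr}V=1$. Let $\xi$ be a classical, possibly degenerate, Gaussian vector with this mean and covariance. For $t>0$, Eq. (2) gives
$$G_j(e^{-t/\mu_j})\to\frac{\exp[-t\,\mathbf d^T(1+2tV)^{-1}\mathbf d]}{\sqrt{\det(1+2tV)}}=\mathbb E\,e^{-t|\xi|^2}.$$
Hence $\hat n/\mu_j$ converges in distribution to $|\xi|^2$.

The functions $x(L_j/\mu_j-x)_+$ converge uniformly on $x\ge0$ to the bounded continuous function $x(2-x)_+$. Therefore $\mathbb E[|\xi|^2(2-|\xi|^2)_+]=0$, so almost surely $\xi=0$ or $|\xi|^2\ge2$. As $\mathbb E|\xi|^2=1$, the event $\xi=0$ has probability at least $1/2$. A Gaussian vector with an atom is constant, so $\xi=0$ almost surely. This contradicts $\mathbb E|\xi|^2=1$ and proves the claim.

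## Appendix B: On the effective tail length

In this appendix, we prove Eqs. (12), (14) and (16), and verify the two classes of regular envelopes.

### 1. Upper bound

Take $k$ and $\lambda\ge\ln2$ with $T(k)\le e^{-\lambda}$. Let $\Pi$ project onto $n<k$, and let $\hat X$ be any rotated quadrature. The range of $\Pi$ is invariant under $\hat a$, whose norm there is at most $\sqrt k$. A unit vector $\phi$ in this range therefore satisfies
$$\langle\phi|e^{2t\hat X}|\phi\rangle=e^{t^2/2}\|e^{t\hat a}\phi\|^2\le e^{t^2/2+2|t|\sqrt k}.$$
Set $y=\sqrt k+2\sqrt\lambda$. Markov's inequality with $t=\pm4\sqrt\lambda$ gives $P_\phi(|X|>y)\le2e^{-8\lambda}$.

Now split an admissible probe, purified if necessary, as $\Pi\psi+(1-\Pi)\psi$. By the triangle inequality and $\lambda\ge\ln2$,
$$P(|X|>y)\le\big(\sqrt2\,e^{-4\lambda}+e^{-\lambda/2}\big)^2\le\tfrac{81}{64}e^{-\lambda}.\tag{B1}$$

For a Gaussian probe, choose the quadrature of variance $v$ and put $u=y/\sqrt{2v}$. The left-hand side of Eq. (B1) is smallest at zero mean, so it is at least
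$$\mathrm{erfc}(u)=e^{-u^2}\frac2{\sqrt\pi}\int_0^\infty e^{-t^2}e^{-2tu}\,dt\ge e^{-u^2-2u/\sqrt\pi},\tag{B2}$$
where the last step is Jensen's inequality. Thus
$$u^2+2u/\sqrt\pi\ge\lambda-\ln\tfrac{81}{64}\ge\tfrac58\lambda.$$
If $u^2\le\lambda/8$, the left-hand side would be at most $\lambda/8+\sqrt{\lambda/(2\pi)}<5\lambda/8$, because $\lambda>2/\pi$. Hence $u^2>\lambda/8$, that is, $v<4(\sqrt{k/\lambda}+2)^2$. Taking the infimum over $k$ and $\lambda$ gives $v\le4(\sqrt\Lambda+2)^2$, and Eq. (12) follows.

### 2. Lower bounds

By Eqs. (11) and (13), a state is admissible under a regular envelope whenever
$$nq_n\le\min\{\tfrac12,\,e^{-(n+1)/\Lambda}\}\qquad(n>N).\tag{B3}$$

First, take a squeezed vacuum with $\tanh r=e^{-2/\Lambda}$. Its populations vanish for odd $n$ and equal $\binom{n}{n/2}2^{-n}\tanh^nr/\cosh r$ for even $n$. Using $\binom n{n/2}2^{-n}\le\sqrt{2/(\pi n)}$ and $1/\cosh^2r\le4/\Lambda$, we find
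$$nq_n\le2\sqrt{x/\pi}\,e^{-x},\qquad x=2n/\Lambda.$$
The right-hand side is at most $\sqrt{2/(\pi e)}<1/2$. It is also at most $\sqrt{8/(\pi e)}\,e^{-3x/4}$, which is below $e^{-(n+1)/\Lambda}$ for $n\ge2$. The state is therefore admissible. Its QFI is $2/\sinh^2(2/\Lambda)$, which exceeds $\Lambda^2/64$ for $\Lambda\ge32$.

It remains to treat $32\le\Lambda\le N$. Take the aligned state with $v=\Lambda/128$ and $d^2=N/8$, whose QFI is at least $\Lambda N/64$. A Chernoff bound, as used for Gaussian states in Refs. [8,16], would miss the factor $n$ in Eq. (B3), so we need a local estimate.

Let $\phi^\pm=(\hat a\pm\hat a^\dagger)\psi$. Since the amplitudes are real, $\phi_k^+\phi_k^-=(k+1)q_{k+1}-kq_{k-1}$, and hence
$$(k-1)q_{k-1}-(k+1)q_{k+1}\le|\phi_k^+\phi_k^-|.$$
We sum over $k=n+1,n+3,\dots$ and apply the Cauchy–Schwarz inequality. Here $\|\phi^-\|^2=4\langle\hat Y^2\rangle=1/(4v)$, while $\sum_{k>n}|\phi_k^+|^2\le\sum_{k\ge n}(4k+2)q_k\le6\sum_{k\ge n}kq_k$. Using $x\le e^{x-1}$ at $x=k/(8v)$ and then Eq. (4), we obtain
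$$(nq_n)^2\le\frac3{2v}\sum_{k\ge n}kq_k\le\frac{12}e\,e^{-n/(8v)}\langle e^{\hat n/(4v)}\rangle\le9\,e^{d^2/(2v)-n/(8v)}.$$
For $n>N\ge\Lambda$, this gives $nq_n\le3e^{-4n/\Lambda}\le3e^{-2}e^{-2n/\Lambda}$. Since $3e^{-2}<1/2$, Eq. (B3) holds, which proves Eq. (14).

### 3. Comparison with earlier criteria, and regular envelopes

If $\ell_g<\infty$, then $\limsup_kT(k)^{1/k}=e^{-1/\ell_g}$, so $\Lambda\le\ell_g$. Next, let $k$ be the first level with $T(k)\le1/2$. Then $\Lambda\le k/\ln2$. An admissible distribution can place weight $1/2$ on $n\ge k-1$, so $k\le2\bar N+1$. This proves Eq. (16).

If $n^2g_n$ is non-increasing, then $T(n+1)\le n^2g_n\sum_{k>n}k^{-2}\le ng_n$, so $g$ is regular. If $\ln g_n$ is concave and $0<ng_n<1/2$ for some $n\ge2$, all later ratios $g_{k+1}/g_k$ are at most $g_n^{1/(n-1)}\le e^{-1/(n-1)}$. Summing the geometric series gives $T(n+1)\le(n-1)g_n$. If $g_n=0$, concavity gives $T(n+1)=0$. Log-concave envelopes are therefore regular.

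## Appendix C: On the examples in Table I

In this appendix, we derive Table I and Eq. (9).

*Exponential tail.* Here $T(k)=2^{N+1-k}$ for $k>N$, so $\Lambda=1/\ln2$. At $L=N+2$, the two sums in Eq. (7) are $(N+4)/4$ and $(N+3)/2$. Hence $L_*=N+2$ and $\mathcal F_*=\Phi(N+2)=N^2+6N+14$.

For $1<z<2$, an admissible Gaussian probe has $G(z)\le z^N/(1-z/2)$, so $4\tau v<1$. The prefactor in Eq. (2) is at least one, being the generating function of the undisplaced state. Since $(1-x)^{-1}\ge4x$ on $[0,1)$, we get $\ln G(z)\ge32\tau^2\,\mathbf d^TV\mathbf d$. Equation (3) then gives
$$\mathcal F_{\rm G}\le\frac{2+N\ln z-\ln(1-z/2)}{2\tau^2}.$$
Letting $N\to\infty$ and then $z\to2$ yields $\limsup\mathcal F_{\rm G}/N\le\frac92\ln2$.

Conversely, take the aligned state with $v=3/8$ and $d^2=\frac34(N-\frac12)\ln2$. Equation (4) gives $G(2)\le2^N$, so the state is admissible. Its QFI is at least $\frac92(N-\frac12)\ln2$.

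*Stretched-exponential tail.* For this envelope and the next, $N^2\le\mathcal F_*\le\Phi(N)=N^2+O(N)$ and $\bar N=N+O(1)$. Define
$$k_0=\frac{2N}{2-b},\qquad\lambda_0=(k_0-N)^b.$$
At $k=\lceil k_0\rceil$, comparison with an integral gives $\lambda\equiv\ln[1/T(k)]\simeq\lambda_0$. Together with $T(j)\ge e^{-j^b}$ for all $j>N$, this shows that $\Lambda\asymp N^{1-b}$. Admissible Gaussian probes thus have $\mathrm{tr}(V^2)=O(N^{2-2b})$.

Apply Eq. (B1) to the quadrature along $\mathbf d$, which has mean $d=|\mathbf d|$ and some variance $w$. This gives $\frac12\mathrm{erfc}[(y-d)/\sqrt{2w}]\le\frac{81}{64}e^{-\lambda}$, with $y\simeq\sqrt{k_0}$. By Eq. (B2), uniformly over the probes,
$$d+\sqrt{2w\lambda_0}\le[1+o(1)]\sqrt{k_0}.$$
The inequality of arithmetic and geometric means gives $16wd^2\le[1+o(1)]\,k_0^2/(2\lambda_0)$. By Eq. (3), $\mathcal F_{\rm G}$ obeys the same asymptotic bound.

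Conversely, fix $0<\eta<1$ and take the aligned state with $d^2=k_0/4$ and $v=(1-\eta)k_0/(8\lambda_0)$. Equation (4) gives
$$q_n\le\sqrt2\,e^{-h(n)/(1-\eta)},\qquad h(n)=\lambda_0(2n/k_0-1).$$
The line $h$ is tangent at $k_0$ to the concave function $(n-N)^b$, so it lies above that function. For $n\ge N$, we also have $h(n)\ge(1-b)\lambda_0\to\infty$, which absorbs the factor $\sqrt2$. The state is therefore admissible for large $N$, with QFI at least $(1-\eta)k_0^2/(2\lambda_0)$. Hence $\mathcal F_{\rm G}\simeq k_0^2/(2\lambda_0)$, which is the tabulated value.

*Shifted algebraic tail.* The sequence $n^2g_n$ is non-increasing at $n>N$, so the envelope is regular. The bounds $T(k)\ge k^{-p}$ and $T(2N)=O(N^{1-p})$ give $\Lambda\asymp N/\ln N$. Equations (12) and (14) then give $\mathcal F_{\rm G}\asymp N^2/\ln N$.

*Algebraic tail.* Both sums in Eq. (7) are $\simeq N^pL_*^{2-p}/(p-2)$. Thus $L_*^{p-1}\simeq2N^p/(p-2)$, and
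$$\mathcal F_*\simeq L_*^2+\frac{4N^pL_*^{3-p}}{(p-2)(p-3)}\simeq\frac{p-1}{p-3}L_*^2.$$
Appendix D of Ref. [8] shows that $N_{\rm RMS}^2\simeq\frac{p-1}{p-3}M^2$, where $M^{p-1}=N^p/(p-1)$. This proves Eq. (9).

Finally, $T(k)\ge(M/k)^{p-1}$ for $k>N$, so $\ln[1/T(k)]\le(p-1)k/M$ and $\Lambda\ge M/(p-1)$. The envelope is regular, and Eqs. (1), (14) and (16) give $\Lambda\asymp M$ and $\mathcal F_{\rm G}\asymp M^2$.

## Appendix D: On the circuits with Kerr gates

In this appendix, we prove Eqs. (17) and (18).

### 1. Exponential moments

For $\sigma>1$, define $s>0$ by $\sigma=\coth(s/2)$, so that $z=e^s$ and $\sigma=1/\tau$. Let
$$W_\sigma(\psi)=\sum_nu_n^2,\qquad u_n=e^{s(n+1/2)/2}|\psi_n|.$$
This quantity decreases with $\sigma$ and is unchanged by gates diagonal in $\hat n$.

A displacement ($j=1$) or a squeezer ($j=2$) is the flow generated by $\sum_nJ_n(e^{i\varphi}|n+j\rangle\langle n|-\text{h.c.})$ for a time $t$ equal to its strength. The couplings are $J_n=\sqrt{n+1}$ and $J_n=\frac12\sqrt{(n+1)(n+2)}$, respectively. We first truncate the generator and the input vector to finitely many levels, and let $\sigma$ vary along the flow. Then
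$$\dot W\le\dot s\sum_n(n+\tfrac12)u_n^2+4\sinh(js/2)\sum_nJ_nu_nu_{n+j}.\tag{D1}$$

For a squeezer, $4J_nu_nu_{n+2}\le(n+1)u_n^2+(n+2)u_{n+2}^2$. The last term of Eq. (D1) is therefore at most $2\sinh s\sum_n(n+\frac12)u_n^2$. Choosing $\dot\sigma=2\sigma$, which means $\dot s=-2\sinh s$, gives $\dot W\le0$.

For a displacement and any $c>0$,
$$4\sinh(s/2)\sqrt{n+1}\,u_nu_{n+1}\le2c\sinh^2(s/2)\,(n+1)u_{n+1}^2+\tfrac2cu_n^2.$$
Choosing $\dot\sigma=c$, which means $\dot s=-2c\sinh^2(s/2)$, gives $\dot W\le2W/c$.

Finite Fock superpositions form a core for both generators, so the truncated unitaries converge strongly to the exact ones [17]. By Fatou's lemma, gates of strength $t$ and arbitrary phase obey
$$W_{\sigma e^{2t}}(\hat S\psi)\le W_\sigma(\psi),\qquad W_{\sigma+ct}(\hat D\psi)\le e^{2t/c}\,W_\sigma(\psi).\tag{D2}$$

Start from the vacuum with $\sigma=1+c/\sqrt2$, for which $W_\sigma=(1+2\sqrt2/c)^{1/2}\le e^{\sqrt2/c}$. Apply Eq. (D2) to each gate with the same $c$. Whatever the order of the gates, the final value of $\sigma$ is at most $e^{2r}(1+cA)$. Therefore
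$$W_\sigma\le e^{2A/c}\qquad\text{at}\quad\sigma=e^{2r}(1+cA).\tag{D3}$$
Eliminating $c$ gives Eq. (17) for every $\sigma>e^{2r}$, that is, for $1<z<\coth r$.

### 2. Optimal QFI

For $t>0$, take $c=1/t$ in Eq. (D3). Markov's inequality and $s\ge2/\sigma$ give
$$P\big[\hat n+\tfrac12\ge e^{2r}(A+t)^2\big]\le e^{2At-2t(A+t)}=e^{-2t^2}.$$
We can thus couple the photon number to a random variable $R\ge0$ with $P(R\ge t)=e^{-2t^2}$ in such a way that $0\le n+\frac12\le e^{2r}(A+R)^2$. It follows that
$$|2n+1-e^{2r}A^2|\le e^{2r}(A^2+4AR+2R^2).$$
Since $\mathbb ER^2=\mathbb ER^4=1/2$, Minkowski's inequality yields
$$\sqrt{4\,\mathrm{Var}(\hat n)}\le e^{2r}\big(A^2+2\sqrt2A+\sqrt2\big)\le e^{2r}(A+\sqrt2)^2.$$
This is the upper bound in Eq. (18).

For the lower bound, $e^{i\pi\hat n^2/2}$ equals $1$ on even levels and $i$ on odd levels, which gives Eq. (19). Both $\hat S(r)|\alpha\rangle$ and $\hat S(r)|0\rangle$ have real Fock amplitudes, so the relative phase $-i$ removes all interference terms. The photon-number distribution is exactly the equal mixture of their two distributions.

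By Eq. (3), the two components have QFIs $2\sinh^22r+4e^{4r}\alpha^2$ and $2\sinh^22r$, and their mean photon numbers differ by $e^{2r}\alpha^2$. The law of total variance then gives
$$\mathcal F_\theta=e^{4r}(\alpha^4+2\alpha^2)+2\sinh^22r,$$
which completes the proof of Eq. (18).
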